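# On efficient dimension reduction with high-dimensional non-Gaussian predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an efficiency bound for sufficient dimension reduction with respect to a statistical functional when the number $p$ of predictors diverges, and we construct an estimator that attains it. The link is unknown, no sparsity or linearity condition is imposed, and the sample size need only satisfy $n/\log p\to\infty$. The predictor may have any given distribution with dimension-free cumulant bounds, which includes every log-concave distribution. We show that such a distribution carries an intrinsic analogue of the $\ell_1$ ball. This splits every index matrix into a structured part, described by $O(\log p)$ bits, and a diffuse part, along which the predictor is asymptotically Gaussian. The smallest attainable risk is that of a Gaussian experiment in which the structured part is revealed. Consequently, optimal risks for Gaussian predictors with $n$ proportional to $p$ carry over to all log-concave predictors. When $\log p\ll n\ll p$, exactly the regression on the structured part can be learned, and in polynomial time.

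*Key words and phrases.* Central subspace, cumulant tensor, efficiency bound, linearity condition, log-concave distribution, universality.

## 1. Introduction

This paper has two aims: to describe all low-dimensional projections of a high-dimensional non-Gaussian predictor, and to use this description to find the exact limits of dimension reduction with respect to a statistical functional.

Let $X$ be a $p$-dimensional predictor and $Y$ a response. Sufficient dimension reduction assumes that $Y$ depends on $X$ only through $\zeta^TX$, where $\zeta$ is $p\times d$. The smallest such $\operatorname{span}(\zeta)$ is the central subspace; see Li (1991) and Cook (1998). Ma and Zhu (2013) developed efficient estimation for this subspace. Luo, Li and Yin (2014) proposed to aim the reduction at a functional $T$ of the conditional distribution, such as a mean or a quantile, and derived the corresponding efficient score. These theories keep $p$ fixed. Dimension reduction is most needed when $p$ is comparable to $n$ or larger, and there the efficient information no longer describes what can be achieved.

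Results for large $p$ mostly rely on special structure. Lin, Zhao and Liu (2018) and Lin et al. (2021) study sliced inverse regression under the linearity condition or normality, and use sparsity when $p>n$. Barbier et al. (2019) compute exact Bayes risks for $n$ proportional to $p$, with a known link and independent predictor coordinates. Damian, Lee and Bruna (2025) and Latourelle-Vigeant and Misiakiewicz (2026) study the sample sizes needed by fast algorithms for Gaussian and spherical predictors. Diakonikolas, Kane and Ma (2026) give learning algorithms for log-concave predictors from polynomially many observations. To our knowledge, no exact efficiency bound is available for general log-concave predictors.

To see the difficulty, let $X$ have i.i.d. non-Gaussian coordinates, and let
$$\zeta=a\,e_1+b\,(1,\ldots,1)^T/\sqrt p. \tag{1}$$
The first term can be located with about $\log p$ observations. The second yields a nearly normal variable, and a generic vector of its kind requires about $p$ observations. Thus the optimal risk depends on $\zeta$, and Gaussian theory alone does not give it. In (1) the coordinates supply the split. The uniform distribution on a general convex body has no such coordinates. Diaconis and Freedman (1984), Hall and Li (1993) and Klartag (2007) show that *most* projections behave as in the Gaussian case, but an efficiency theory has to account for all of them.

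Our first goal is to show that a split like (1) always exists. We construct from the cumulants of $X$ a convex set whose Gaussian width is at most $\sqrt{\log p}$. Every $\zeta$ is a sum $V+U$, where $V$ is close to a bounded multiple of this set, and $U^TX$ is asymptotically normal and independent of $V^TX$ (Theorem 1). In particular, normality and the linearity condition can fail only in directions correlated with one of polynomially many vectors.

Our second and main goal is the efficiency bound. Let $R_p(n)$ be the optimal risk for $T$ when the link and the variable $V^TX$ are revealed, and the rest of the predictor is exactly Gaussian. For all sample sizes with $n/\log p\to\infty$ and every $\varepsilon\in(0,1)$, we prove the following.

- No estimator has risk below $R_p((1+\varepsilon)n)-o(1)$, on average over rotations of $U$ (Theorem 2).
- A $d$-dimensional reduction, computed without knowledge of the link or of $V$, has risk at most $R_p((1-\varepsilon)n)+5\varepsilon+o(1)$ at every $\zeta$ (Theorem 3).

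The distribution of $X$ is treated as known. When $n\ll p$, we show that a polynomial number of unlabeled observations can replace this knowledge, and that the bound is attained in polynomial time (Theorem 4).

Several of our tools have precedents. Korada and Montanari (2011) compare log-partition functions by Lindeberg's method. Hu and Lu (2023) and Montanari and Saeed (2022) deduce universality of empirical risk minimization from asymptotic normality of projections over a restricted parameter set. Dandi et al. (2023) and Wen et al. (2025) give conditional versions for mixtures and random features. Here we construct a suitable parameter set for every distribution in our class, and we also treat the parameters outside it. Gaussian contraction of tensors is used for tensor decomposition by Ma, Shi and Steurer (2016).

Section 2 formulates the problem, and Section 3 proves the decomposition. Section 4 introduces the Gaussian experiment. We prove the efficiency bound in Section 5 and construct the estimator in Section 6. Section 7 treats the case $n\ll p$, and Section 8 contains concluding remarks.

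Throughout, $|\cdot|$ is the Euclidean or Frobenius norm and $\|\cdot\|$ is the operator norm. The vector $G\sim N(0,I_p)$ is independent of $X$. Limits are taken as $p\to\infty$ with $d$ fixed, and the index $p$ is usually suppressed. Constants $C$ do not depend on $n$ or $p$. The set of $p\times d$ matrices with orthonormal columns, called frames, is $\mathcal O$, and $dO$ is its uniform probability measure. We write $\mathrm{KL}$ for the Kullback–Leibler divergence.

## 2. Formulation of the problem

We observe $n$ independent copies of $(X,Y)$, where $X$ has distribution $\mu$. Given $X$, the response has density $q(y\mid\zeta^TX)$ with respect to a known probability measure $\nu$ on $\mathbb R$. The link $q$ is fixed and unknown, and the unknown matrices $\zeta\in\mathbb R^{p\times d}$ are bounded in norm.

**Assumption 1.** The map $z\mapsto q(\cdot\mid z)$ is continuous from $\mathbb R^d$ to $L_1(\nu)$, and
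$$\int q(y\mid z)\{\log_+q(y\mid z)\}^2\,d\nu(y)\le C(1+|z|)^C.$$

This covers binary and Poisson regression with continuous means of polynomial growth. It also covers normal regression with continuous mean and variance of polynomial growth, when the variance is bounded away from zero.

The functional $T$ is the minimizer of an expected loss $\ell(\xi,y)\in[0,1]$. We let $\xi$ range over a countable set $\Xi$, dense in the range of $T$. For a random element $N$, put
$$r(N)=E\inf_{\xi\in\Xi}E[\ell(\xi,Y)\mid N].$$
Then $r(b^TX)-r(X)$ measures what the reduction $b$ loses about $T(Y\mid X)$.

**Example 1.** Let $h$ take values in $[0,1]$. The loss $\{\xi-h(y)\}^2$ corresponds to the conditional mean of $h(Y)$. The check loss of $h(y)-\xi$, with $h$ strictly increasing, corresponds to a conditional quantile. If $\xi$ is a distribution function, the loss $\int\{\xi(t)-I(y\le t)\}^2d\Phi(t)$, with $\Phi$ the normal distribution function, corresponds to the whole conditional distribution and hence to the central subspace.

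A *rule* $f$ assigns to each value of its argument a probability distribution on $\Xi$. Its *risk* is its expected loss on a new observation. An *estimator* is a rule computed from the sample, and its risk is also averaged over the sample.

We fix a countable list of continuous rules on $\mathbb R^d$, each using finitely many values of $\xi$, that is dense among such rules for locally uniform convergence. For any $N\in\mathbb R^d$, the infimum of the risk of $f(N)$ over this list is $r(N)$.

Let $\kappa_j$ be the $j$th cumulant tensor of $X$.

**Assumption 2.** We have $EX=0$ and $\operatorname{Var}(X)=I_p$. There is a constant $K\ge1$ such that, for all $j\ge3$ and $1\le a<j$, the tensor $\kappa_j$, arranged as a $p^a\times p^{j-a}$ matrix, has operator norm at most $K^jj!$.

Both assumptions are in force throughout. By Assumption 2, the cumulant series of $u^TX$ is bounded on a fixed disc, uniformly in $|u|\le1$. These projections therefore have uniformly exponential tails.

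**Proposition 1.** *A standardized $X$ satisfies Assumption 2 in each of the following cases:*

1. *$X$ is a rotation of a vector with independent, uniformly subexponential coordinates;*
2. *$\operatorname{Var}f(X)\le C_PE|\nabla f(X)|^2$ for all smooth $f$, with $C_P$ independent of $p$;*
3. *$X$ is log-concave.*

**Proof.** In case 1, the cumulant tensors are diagonal before rotation, with entries at most $K^jj!$ in absolute value.

In case 2, the function $M(t)=Ee^{t^TX}$ is finite near zero. Define the Appell tensors by
$$e^{t^Tx}/M(t)=\sum_j\langle h_j(x),t^{\otimes j}\rangle/j!.$$
For a symmetric tensor $A$ of order $j\ge1$, the function $\langle A,h_j\rangle$ has mean zero and partial derivatives $j\langle A(e_i,\cdot),h_{j-1}\rangle$. By induction,
$$E\langle A,h_j(X)\rangle^2\le C_P^j(j!)^2|A|^2.$$
Hence the $p^a\times p^b$ matrix $D_{ab}=E(h_ah_b^T)/(a!b!)$ has norm at most $C_P^{(a+b)/2}$. Moreover,
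$$\frac{M(s+t)}{M(s)M(t)}=1+\sum_{a,b\ge1}\langle s^{\otimes a},D_{ab}t^{\otimes b}\rangle .$$
Take logarithms and compare terms of bidegree $(a,b)$. This expresses $\kappa_{a+b}/(a!b!)$ as a combination of at most $2^{a+b}$ products $\bigotimes_iD_{a_ib_i}$, where $\sum a_i=a$ and $\sum b_i=b$. The coefficients are at most one in absolute value, and each product is symmetrized in its row indices and in its column indices. Symmetrization is a contraction, so we may take $K=2\sqrt{C_P}$.

Case 3 reduces to case 2, because standardized log-concave distributions have a universally bounded $C_P$. This is the Kannan–Lovász–Simonovits conjecture; proofs are given by Bizeul, Klartag and Lehec (2026, Theorem 1.1) and Balasubramanian and Kasiviswanathan (2026). ∎

These two preprints also exploit the connection between Poincaré inequalities, Appell polynomials and cumulants. We rely on them only for case 3.

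## 3. The structured and diffuse parts of a subspace

For $u\in\mathbb R^p$, let $\kappa_j(u)$ be the $p\times p^{j-2}$ matrix obtained by contracting one index of $\kappa_j$ with $u$. Define
$$\|u\|_\mu=\sup_{j\ge3}\frac{\|\kappa_j(u)\|}{(2K)^jj!},\qquad B=\{v:v^Tu\le\|u\|_\mu\text{ for all }u\}. \tag{2}$$
The $j$th term is at most $2^{-j}|u|$. Thus $\|\cdot\|_\mu$ is a seminorm. It is the support function of $B$, which is a symmetric convex subset of the unit ball. For a matrix, $\|\cdot\|_\mu$ denotes the maximum over columns.

**Definition 1.** A bounded sequence of matrices $U$ is *diffuse* if $\|U\|_\mu\to0$. A bounded sequence $V$ is *structured* if each of its columns $v$ satisfies
$$\lim_{\rho\to\infty}\limsup_{p\to\infty}\operatorname{dist}(v,\rho B)=0.$$

**Example 2.** If $X$ is Gaussian, then $B=\{0\}$ and every bounded sequence is diffuse. If $X$ has i.i.d. coordinates with a fixed non-Gaussian law, then $\|\cdot\|_\mu$ is a multiple of the maximum norm, and $B$ is a multiple of the $\ell_1$ ball. The two terms in (1) are then structured and diffuse, respectively.

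The next theorem shows that the general case behaves like this example.

**Theorem 1.** *The following statements hold.*

1. *$E\|G\|_\mu\le\sqrt{\log p}$ for $p\ge2$. Consequently, $\rho B$ has a Euclidean $\gamma$-net with at most $p^{C\rho^2/\gamma^2}$ points.*
2. *Let $A$ and $U$ be bounded, with fixed numbers of columns. If $U$ is diffuse and $A^TU\to0$, then for every bounded continuous $\varphi$,*
$$E\varphi(A^TX,U^TX)-E\varphi(A^TX,U^TG)\to0.$$
3. *Every bounded sequence $\zeta$ has a subsequence along which $\zeta=V+U$, with $V$ structured and $U$ diffuse. Any structured $V$ and diffuse $U$ satisfy $V^TU\to0$, and the decomposition is unique up to $o(1)$.*

**Proof.** 1. For fixed $p_1\times p_2$ matrices $M_i$, Tropp (2015, Theorem 4.1.1) gives
$$E\Big\|\sum_iG_iM_i\Big\|\le\sqrt{2v\log(p_1+p_2)},\qquad v=\max\Big\{\Big\|\sum_iM_iM_i^T\Big\|,\Big\|\sum_iM_i^TM_i\Big\|\Big\}.$$
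Take $M_i=\kappa_j(e_i)$. The two sums are Gram matrices of the $p\times p^{j-1}$ and $p^2\times p^{j-2}$ arrangements of $\kappa_j$, so $v\le(K^jj!)^2$. Therefore
$$E\|G\|_\mu\le\sum_{j\ge3}2^{-j}\sqrt{2j\log p}\le\sqrt{\log p}.$$
Sudakov's inequality bounds the logarithm of the $\gamma$-covering number of a set $D$ by $C\gamma^{-2}(E\sup_{v\in D}v^TG)^2$; see Vershynin (2018, Section 7.4). This gives the net.

2. A joint cumulant of order $j\ge3$ involving a column $u$ of $U$ satisfies
$$|\kappa_j(u,x_2,\ldots,x_j)|\le(2K)^jj!\,\|u\|_\mu\prod_i|x_i|\to0.$$
The covariance matrices of $(A^TX,U^TX)$ and $(A^TX,U^TG)$ also differ by $o(1)$. Hence all their moments differ by $o(1)$. Both vectors have uniformly exponential tails, so their subsequential limits are determined by moments and coincide.

3. It suffices to treat one column. Let $u_\delta$ be the Euclidean projection of $\zeta$ on $\{u:\|u\|_\mu\le\delta\}$, and put $v_\delta=\zeta-u_\delta$. For $\|u\|_\mu\le\delta$ we have
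$$v_\delta^Tu\le v_\delta^Tu_\delta\le|\zeta|^2,$$
so $v_\delta\in\delta^{-1}|\zeta|^2B$. Also, $v_\delta$ has minimal norm in the convex set $\{v:\|\zeta-v\|_\mu\le\delta\}$. Therefore
$$|v_{\delta'}-v_\delta|^2\le|v_{\delta'}|^2-|v_\delta|^2\qquad(\delta'<\delta). \tag{3}$$

Pass to a subsequence along which $|v_\delta|^2$ converges, say to $e(\delta)$, for every $\delta=2^{-k}$. These limits increase to a finite value $e(0)$ as $\delta\downarrow0$. Choose $\delta_p\to0$ so slowly that $|v_{\delta_p}|^2\to e(0)$. Then $u_{\delta_p}$ is diffuse. By (3),
$$\limsup|v_{\delta_p}-v_\delta|^2\le e(0)-e(\delta),$$
so $v_{\delta_p}$ is structured.

Finally, $|v^Tu|\le\rho\|u\|_\mu+|u|\operatorname{dist}(v,\rho B)$, which proves asymptotic orthogonality. The difference between the structured parts of two decompositions is both structured and diffuse, and so tends to zero. ∎

One consequence is an inverse form of the central limit theorem for convex bodies. It includes a uniform, weak form of the theorem of Hall and Li (1993).

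**Corollary 1.** *For every $\varepsilon>0$ there is $C=C(K,\varepsilon)$ with the following property. For each $\mu$, with $p\ge2$, there are at most $p^C$ vectors $v_i$ in the unit ball such that every unit vector $u$ with $\max_i|u^Tv_i|\le1/C$ satisfies*
$$\sup_t|P(u^TX\le t)-\Phi(t)|\le\varepsilon,\qquad \sup_{h\ 1\text{-Lipschitz}}\big|E[(X-uu^TX)h(u^TX)]\big|\le\varepsilon .$$

**Proof.** The proof of part 2 applies to any sequence of dimensions. Take $A$ there to be a unit vector orthogonal to $u$. We may assume $h(0)=0$, so uniform integrability and the Arzelà–Ascoli theorem apply. It follows that both quantities tend to zero whenever $\|u\|_\mu\to0$. Thus both are at most $\varepsilon$ if $\|u\|_\mu\le2\delta$, for some $\delta=\delta(K,\varepsilon)$. Let the $v_i$ form a $\delta$-net of $B$, so that $\|u\|_\mu\le\max_i|u^Tv_i|+\delta$. ∎

The count cannot be made smaller than polynomial. For the cube and small $\varepsilon$, every coordinate direction must be correlated with some $v_i$, which requires at least $p/C^2$ vectors.

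## 4. The Gaussian experiment

From now on, suppose that $n/\log p\to\infty$ and
$$\zeta=V+U,\qquad V^TX\xrightarrow{\mathcal D}W,\qquad U^TU\to S^2, \tag{4}$$
where $V$ is structured, $U$ is diffuse and $S$ is positive semidefinite. By Theorem 1, every bounded sequence has such a subsequence. Along it, $\zeta^TX$ converges in distribution to $Z=W+N(0,S^2)$, with independent summands.

**Definition 2.** Let $S_p\to S$ be symmetric. Consider two experiments with parameter $O\in\mathcal O$, in each of which $Y$ has density $q(\cdot\mid z(O))$.

- In $\mathcal E$, the covariate is $X\sim\mu$, and $z(O)=(V+OS_p)^TX$.
- In $\mathcal G$, the covariates are independent vectors $W$ and $G$, and $z(O)=W+SO^TG$.

The *efficiency bound* $R_p(n)$ is the Bayes risk in $\mathcal G$ from $\lfloor n\rfloor$ observations, under the uniform prior on $O$.

The experiment $\mathcal G$ is rotation invariant, so $R_p(n)$ is also its minimax risk. It depends on $\mu$ and $\zeta$ only through $S$ and the law of $W$. The experiment $\mathcal E$ plays the role of a least favorable submodel: it keeps the structured part and rotates the diffuse part.

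For bounded $V'$, put
$$\mathcal A(V',\delta)=\{O\in\mathcal O:\|O\|_\mu\le\delta,\ |V'^TO|\le\delta\}.$$
Let $\theta$ be uniform on the unit sphere of a subspace of codimension at most $d$. Part 1 of Theorem 1 and Jensen's inequality give
$$E\|\theta\|_\mu+E|V'^T\theta|\le C\sqrt{(\log p)/p}. \tag{5}$$
In particular, the measure of $\mathcal A(V,p^{-1/3})$ tends to one.

If $V'-V\to0$ and $\delta\to0$, part 2 of Theorem 1 gives
$$E\varphi(V^TX,O_0^TX,\ldots,O_k^TX)-E\varphi(W,O_0^TG,\ldots,O_k^TG)\to0 \tag{6}$$
for fixed $k$ and bounded continuous $\varphi$, uniformly over $O_0,\ldots,O_k\in\mathcal A(V',\delta)$. Since $X$ is standardized, (6) remains true after $o(1)$ perturbations of the matrices multiplying $X$.

We next express risks through a finite-dimensional function. The functions
$$L(\xi,z)=\int\ell(\xi,y)q(y\mid z)\,d\nu(y)$$
are equicontinuous in $z$. For $0\preceq\Delta\preceq S^2$, take independent $W$, $N_1\sim N(0,\Delta)$ and $N_2\sim N(0,S^2-\Delta)$. Draw $Y$ from $q(\cdot\mid W+N_1+N_2)$, and define
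$$\psi(\Delta)=r(W,N_1)=r(W+N_1).$$
By equicontinuity, $\psi$ is continuous. So is the risk of any fixed continuous rule applied to $W+N_1$. By compactness, for each $\varepsilon>0$ there is a finite set $\mathcal F_\varepsilon$ of listed rules such that
$$\min_{f\in\mathcal F_\varepsilon}\{\text{risk of }f(W+N_1)\}\le\psi(\Delta)+\varepsilon\quad\text{for all }\Delta. \tag{7}$$

Regard a tuple $c=(O_1,\ldots,O_m)$ as a $p\times md$ matrix. Given $\lambda>0$, let $\Pi_c$ project on its left singular vectors with singular values at least $\lambda$. Define
$$\Psi(c,O)=\psi(SO^T\Pi_cOS).$$
This is the smallest risk in $\mathcal G$, at the parameter $O$, of a rule based on $(W,\Pi_cG)$. Note that
$$\Pi_cOS=cA\quad\text{for some }A\text{ with }|A|\le|S|/\lambda. \tag{8}$$

The next lemma says that a bounded number of posterior draws carries nearly all the useful information.

**Lemma 1.** *For $\varepsilon\in(0,1)$, there are $m$ and $\lambda$ with the following property in either experiment. Let $O$ be uniform, let $\bar R$ be the Bayes risk, and let $c$ consist of $m$ independent draws from the posterior $\pi$. Then*
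$$P\{\Psi(c,O)\le\bar R+2\varepsilon\}\ge\varepsilon/3-o(1).$$
*In $\mathcal G$ this also holds with $O$ fixed at any value.*

**Proof.** Condition on the sample and on the covariates of a new observation. Then $z(O),z(O_1),\ldots,z(O_m)$ are i.i.d. If $\bar L(\xi)$ is the conditional mean of $L(\xi,z(O))$, we have $\bar R=E\inf_\xi\bar L(\xi)$.

Since $E|z(O)|^2\le C$, the Arzelà–Ascoli theorem gives a finite set $\Xi_0$, independent of $n$ and $p$, with $E\min_{\Xi_0}\bar L\le\bar R+\varepsilon/4$. Let the rule $\chi$ choose $\xi\in\Xi_0$ with probability proportional to
$$\exp\Big\{-\sum_{l=1}^mL(\xi,z(O_l))\Big\}.$$
Its average loss over the $m$ draws exceeds the minimum over $\Xi_0$ by at most $m^{-1}\log|\Xi_0|$. Its risk is therefore at most
$$\bar R+\varepsilon/4+m^{-1}\log|\Xi_0|+2|\Xi_0|m^{-1/2},$$
which is at most $\bar R+\varepsilon/2$ for large $m$.

Let $g(c,O)$ be the risk of $\chi$ in $\mathcal G$ for fixed $(c,O)$. In $\mathcal E$, each of $O,O_1,\ldots,O_m$ is marginally uniform. So (5) and (6) show that the conditional risk of $\chi$ in $\mathcal E$ is $g(c,O)+o_P(1)$. In both experiments, then,
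$$Eg(c,O)\le\bar R+\varepsilon/2+o(1).$$

Now replace $G$ by $\Pi_cG$ in the arguments of $\chi$. This changes them by at most $C\lambda$ in $L_2$. Since $\chi$ is continuous, its risk changes by at most $\varepsilon/2$ for small $\lambda$, uniformly in $(c,O)$. Hence $\Psi\le g+\varepsilon/2$, and $E\Psi\le\bar R+\varepsilon+o(1)$. Markov's inequality and $\bar R\le1$ give the claim. The last statement follows from rotation invariance. ∎

We use two standard inequalities. For probability measures $P,P'$ and an event $H$,
$$P(H)\log\{1/P'(H)\}\le\mathrm{KL}(P,P')+\log2. \tag{9}$$
If one of $M$ given rules is selected by minimizing the average loss on $t$ fresh observations, Hoeffding's inequality gives
$$E(\text{selected risk})\le\text{smallest risk}+\sqrt{2\log(2M)/t}. \tag{10}$$

**Proposition 2.** *If $n/p\to0$, then $R_p(n)\to\psi(0)=r(W)$. If $n/p\to\infty$, then $R_p(n)\to\psi(S^2)=r(Z)$.*

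**Proof.** Clearly $r(Z)\le R_p(n)\le r(W)$.

Suppose $n/p\to0$. The mutual information between $O$ and the sample is at most $nE\int q\log q\,d\nu\le Cn$. The same bound holds for $O$ and $c$. If $O$ and $c$ were independent, then for fixed $t>0$ the event $|O^T\Pi_cO|>t$ would have probability at most $Ce^{-p/C}$. By (9), its actual probability tends to zero. Thus $\Psi(c,O)\to\psi(0)$ in probability, and Lemma 1 gives the first claim.

For the second, apply (10) to the rules $f(W+SO'^TG)$, where $f\in\mathcal F_\varepsilon$ and $O'$ ranges over a net of $\mathcal O$ with small fixed mesh. Such a net has at most $e^{Cp}$ points. ∎

## 5. The efficiency bound

We compare the two experiments through logarithms of posterior probabilities. This comparison loses a factor $e^{o(n)}$. The loss is harmless, because (10) lets us search a list of that size with a small fraction of the sample.

We first replace $q$ by a bounded link. For each integer $\tau\ge2$, consider the conditional densities with values in $[1/\tau,\tau]$ that are continuous from $\mathbb R^d$ to $L_1(\nu)$. Choose a countable subset that is dense for locally uniform convergence. Enumerate the union of these subsets, and call its members *working links*. For a working link $\tilde q$, let $\tilde\pi$ be the posterior computed with $\tilde q$ in place of $q$.

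**Lemma 2.** *Given $\varepsilon\in(0,1)$, $m$ and $\gamma>0$, there is a working link with the following property in either experiment. If the sets $H(O)\subseteq\mathcal O^m$ satisfy $P\{c\in H(O)\}\ge\varepsilon/4$, where $c\sim\pi^m$, then for large $n$,*
$$P\{\tilde\pi^m(H(O))\ge e^{-\gamma n}\}\ge\varepsilon/16 .$$
*In $\mathcal G$ this also holds with $O$ fixed at any value.*

**Proof.** We first show that, for any $\eta>0$, some working link satisfies
$$E\,\mathrm{KL}\{q(\cdot\mid z(O)),\tilde q(\cdot\mid z(O))\}\le\eta\quad\text{for all }p. \tag{11}$$
Let $q_t$ be the conditional density proportional to $\min(q,t)+1/t$. It is continuous in $z$, bounded, and bounded away from zero. By Assumption 1,
$$\mathrm{KL}\{q(\cdot\mid z),q_t(\cdot\mid z)\}\le1/t+C(1+|z|)^C/\log t.$$
All moments of $z(O)$ are bounded, so the expectation is at most $\eta/2$ for large $t$.

Now let working links $\tilde q$, with common bounds, converge to $q_t$. The integral $\int q\,|\log(q_t/\tilde q)|\,d\nu$ is uniformly bounded. It tends to zero uniformly on compact sets of $z$, because the corresponding densities $q$ are uniformly integrable. This proves (11).

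By the chain rule, $E\,\mathrm{KL}(\pi,\tilde\pi)\le n\eta$. In $\mathcal G$, invariance gives the same bound for each fixed $O$. Hence $\mathrm{KL}(\pi,\tilde\pi)\le16n\eta/\varepsilon$ with probability at least $1-\varepsilon/16$. Also, $\pi^m(H(O))\ge\varepsilon/8$ with probability at least $\varepsilon/8$. On the intersection of these events, (9) gives
$$\log\frac1{\tilde\pi^m(H(O))}\le\frac8\varepsilon\Big(\frac{16mn\eta}\varepsilon+\log2\Big).$$
Choose $\eta$ small. ∎

For a set $H\subseteq\mathcal O^m$ of positive measure, define
$$F(H)=\log\int_H\prod_{i=1}^n\prod_{l=1}^m\tilde q\{Y_i\mid(V'+O_lS')^TX_i\}\,dO_1\cdots dO_m.$$
Define $F^{\mathcal G}(H)$ in the same way from a sample in $\mathcal G$, using the indices $W_i+SO_l^TG_i$.

**Lemma 3.** *Fix $m$ and $\tilde q$. Let $V'-V\to0$, $S'\to S$, $\delta\to0$ and $\mathcal A=\mathcal A(V',\delta)$, and let $O_0\in\mathcal A$. Suppose the sample defining $F$ has index matrix $V+O_0S+o(1)$, and the sample defining $F^{\mathcal G}$ has parameter $O_0$. Then, uniformly over $H\subseteq\mathcal A^m$,*
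$$EF(H)-EF^{\mathcal G}(H)=o(n),\qquad \operatorname{Var}F(H)+\operatorname{Var}F^{\mathcal G}(H)\le Cn.$$

**Proof.** Each observation contributes to the integrand a factor $w(c)\in[1/C,C]$. Changing one observation thus changes the logarithm by a bounded amount. The variance bound follows from the Efron–Stein inequality.

For the means, replace the observations one at a time by observations from $\mathcal G$. At a given step, condition on the other $n-1$ observations. Their factors define a probability measure $\langle\cdot\rangle$ on $H$, which is independent of the observation being replaced. It suffices to show that $E\log\langle w\rangle$ differs by $o(1)$ between the two kinds of observation, uniformly over this measure.

The logarithm is a uniform limit of polynomials on $[1/C,C]$. So it is enough to consider $E\langle w\rangle^k$ for fixed $k$. This is an average, over $mk$ frames in $\mathcal A$, of $E\varphi(z_0,z_1,\ldots,z_{mk})$. Here $z_0$ is the true index, the other $z_l$ are the indices of those frames, and
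$$\varphi(z_0,\ldots,z_{mk})=\int q(y\mid z_0)\prod_{l=1}^{mk}\tilde q(y\mid z_l)\,d\nu(y).$$
This function is bounded and continuous, so (6) applies. ∎

**Lemma 4.** *In $\mathcal G$, let the parameter be $O_0\in\mathcal A(V',\delta')$, and suppose $\delta'+\sqrt{(\log p)/p}=o(\delta)$. Then $\pi\{\mathcal A(V',\delta)\}$ and $\tilde\pi\{\mathcal A(V',\delta)\}$ tend to one in probability.*

**Proof.** Averaged over the sample, the law of a draw from either posterior is invariant under rotations that fix $O_0$. Each column of the draw can therefore be written as $O_0a+t\theta$, where $|a|\le1$, $0\le t\le1$, and $\theta$ is uniform on the unit sphere orthogonal to $O_0$. Apply (5) and Markov's inequality. ∎

**Theorem 2.** *Let $\bar R$ be the Bayes risk in $\mathcal E$ from $n$ observations. For every $\varepsilon>0$,*
$$\liminf\{\bar R-R_p((1+\varepsilon)n)\}\ge0.$$
*Thus the bound holds for the average risk, and hence the maximal risk, of every estimator over the matrices $V+OS_p$. This includes estimators that know $\mu$, $q$, $V$ and $S_p$.*

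**Proof.** We may assume $\varepsilon<1$. Take $m,\lambda$ from Lemma 1, and take $\tilde q$ from Lemma 2 with $\gamma=\varepsilon^3/4$. Let
$$\mathcal A'=\mathcal A(V,p^{-1/3}),\qquad\mathcal A=\mathcal A(V,p^{-1/4}).$$
For $O\in\mathcal A'$, put
$$H(O)=\{c\in\mathcal A^m:\Psi(c,O)\le\bar R+2\varepsilon\},$$
and let $H(O)$ be empty otherwise.

In $\mathcal E$, the parameter and the posterior draws are marginally uniform. Thus (5) and Lemma 1 give $P\{c\in H(O)\}\ge\varepsilon/4$ for large $p$. By Lemma 2, there is $O_0\in\mathcal A'$ at which, with probability at least $\varepsilon/16$,
$$F(H(O_0))-F(\mathcal A^m)\ge\log\tilde\pi^m(H(O_0))\ge-\gamma n.$$
Here $F$ is computed with $V'=V$ and $S'=S_p$. By the variance bound in Lemma 3, the left-hand side has mean at least $-\gamma n-O(\sqrt n)$. The same lemma then yields
$$F^{\mathcal G}(H(O_0))-F^{\mathcal G}(\mathcal A^m)\ge-2\gamma n$$
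with probability tending to one. Combining this with Lemma 4, we obtain in $\mathcal G$
$$P\big[\tilde\pi^m\{c:\Psi(c,O_0)\le\bar R+2\varepsilon\}\ge e^{-3\gamma n}\big]\to1. \tag{12}$$
By rotation invariance, the probability in (12) is the same at every parameter value.

We now build an estimator in $\mathcal G$. Draw $\lceil e^{\varepsilon^3n}\rceil$ tuples from $\tilde\pi^m$. By (12), with probability tending to one, one of them has $\Psi\le\bar R+2\varepsilon$. For each tuple, form the rules $f(W+A^Tc^TG)$, where $f\in\mathcal F_\varepsilon$ and $A$ ranges over a $1/n$-net of the ball in (8). By (7) and (8), one of these rules has risk at most $\bar R+3\varepsilon+o(1)$.

Select among the rules using $\lfloor\varepsilon n\rfloor$ further observations. By (10),
$$R_p((1+\varepsilon)n)\le\bar R+5\varepsilon+o(1).$$
Finally, apply this inequality with $\varepsilon'<\varepsilon$, use the monotonicity of $R_p$, and let $\varepsilon'\downarrow0$. ∎

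## 6. Estimation

Our estimator has one tuning constant, $\varepsilon\in(0,1)$. Put
$$\rho=\lfloor(n/\log p)^{1/5}\rfloor,\qquad n_1=\lfloor(1-\varepsilon)n\rfloor.$$
All nets below have mesh $1/\rho$ and minimal size.

*Step 1: Candidates for the structured part.* Let $\mathcal D$ consist of the $p\times d$ matrices whose columns lie in a net of $\rho B$.

*Step 2: Candidates for the diffuse part.* Consider every combination of the following:

- a matrix $V'\in\mathcal D$;
- a matrix $S'$ in a net of $\{S'\succeq0:|S'|\le\rho\}$;
- a threshold $\delta\in\{1,1/2,\ldots,1/\rho\}$ for which $\mathcal A(V',\delta)$ has positive measure;
- an integer $m\le\rho$ and one of the first $\rho$ working links.

For each combination, draw $\lceil e^{\varepsilon^3n}\rceil$ independent tuples $c$. Each tuple consists of $m$ independent frames with density proportional to
$$I\{O\in\mathcal A(V',\delta)\}\prod_{i=1}^{n_1}\tilde q\{Y_i\mid(V'+OS')^TX_i\}.$$

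*Step 3: Candidate reductions.* For each tuple, form the matrices $b=V'+cA$, where $A$ ranges over a net of the ball of radius $\rho$ in $\mathbb R^{md\times d}$.

*Step 4: Selection.* Over these $b$ and the first $\rho$ listed rules $f$, let $(\hat\zeta,\hat f)$ minimize the average loss of $f(b^TX)$ on the remaining $n-n_1$ observations.

The distribution $\mu$ enters only through the seminorm (2).

**Theorem 3.** *For every link satisfying Assumption 1 and every sequence $\zeta$ satisfying (4), the risk of the estimator $\hat f(\hat\zeta^TX)$ is at most*
$$R_p((1-\varepsilon)n)+5\varepsilon+o(1).$$
*In particular, the same bound holds for the expectation of $r(b^TX)$ evaluated at $b=\hat\zeta$.*

**Proof.** We first write $\zeta=V+O_0S+o(1)$ with $O_0\in\mathcal O$ diffuse. Let $S^\dagger$ be the Moore–Penrose inverse, and let $\Gamma$ be a $p\times d$ matrix of independent $N(0,1/p)$ entries. Put
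$$O_*=US^\dagger+\Gamma(I_d-SS^\dagger).$$
In probability, $O_*^TO_*\to I_d$, $\|O_*\|_\mu\to0$ and $O_*S-U\to0$. Choose realizations with these limits and orthonormalize them to obtain $O_0$.

Since $V$ is structured and $\rho\to\infty$, the nets contain $V'$ and $S'$ with $V'-V\to0$ and $S'\to S$. By part 3 of Theorem 1, $O_0\in\mathcal A(V',\delta')$ for some $\delta'\to0$. Choose $\delta\in\{1,\ldots,1/\rho\}$ tending to zero slowly enough for Lemma 4, and put $\mathcal A=\mathcal A(V',\delta)$.

Take $m,\lambda$ from Lemma 1, and take $\tilde q$ from Lemma 2 with $\gamma=\varepsilon^3/4$. These do not depend on $p$, so for large $p$ this combination appears in Step 2. Define
$$H=\{c\in\mathcal A^m:\Psi(c,O_0)\le R_p(n_1)+2\varepsilon\}.$$
Apply Lemmas 1, 4 and 2 in $\mathcal G$, with parameter $O_0$ and $n_1$ observations. With probability at least $\varepsilon/16$,
$$F^{\mathcal G}(H)-F^{\mathcal G}(\mathcal A^m)\ge\log\tilde\pi^m(H)\ge-\gamma n.$$
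By Lemma 3, it follows that
$$F(H)-F(\mathcal A^m)\ge-2\gamma n=-\varepsilon^3n/2$$
with probability tending to one. The left-hand side is the logarithm of the conditional probability that a tuple drawn in Step 2 lies in $H$. So, with probability tending to one, at least one tuple $c$ does.

For this tuple, (8) shows that Step 3 contains a matrix
$$b=V+\Pi_cO_0S+o(1).$$
By (6) and (8), the law of $(b^TX,\zeta^TX)$ is asymptotically that of $(W+N_1,\,W+N_1+N_2)$ with $\Delta=SO_0^T\Pi_cO_0S$, uniformly over $c\in\mathcal A^m$. Hence, by (7), one candidate in Step 4 has risk at most $R_p(n_1)+3\varepsilon+o(1)$.

By part 1 of Theorem 1, the logarithm of the number of candidates is at most
$$\varepsilon^3n+C\rho^4\log p=\varepsilon^3n+o(n).$$
By (10), selection adds at most $2\varepsilon+o(1)$ to the risk. ∎

Theorems 2 and 3 together show that ignorance of the link and of the structured part has no asymptotic cost. They also show that no estimator improves asymptotically on a $d$-dimensional linear reduction.

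**Corollary 2.** *Suppose that $n/p\to\alpha\in(0,\infty)$, that $R_p(tp)\to R(t)$ for $t$ near $\alpha$, and that $R$ is continuous at $\alpha$. Then the Bayes risk in $\mathcal E$ converges to $R(\alpha)$.*

*In particular, take $W=0$ and $S=I_d$, and let $\zeta$ be uniform on $\mathcal O$ or have independent $N(0,1/p)$ entries. Then the limiting Bayes risk is the same for all predictor distributions satisfying Assumption 2.*

**Proof.** Theorem 2 gives the lower bound. Theorem 3 applies to every sequence $V+OS_p$ with $O\in\mathcal A(V,p^{-1/3})$, and hence uniformly over this set, whose measure tends to one. Let $\varepsilon\downarrow0$. For the normal prior, use the polar decomposition $\zeta=OS_p$. Here $O$ is uniform and independent of $S_p$, and $S_p\to I_d$ in probability, so we may condition on $S_p$. ∎

Since $R_p$ is monotone, the hypothesis holds along a subsequence for all but countably many $\alpha$. Where the limit has been computed for Gaussian predictors, as for the single-index models of Barbier et al. (2019), the formula extends to every log-concave predictor. This requires only that the link and loss meet our assumptions and that $\alpha$ is a continuity point.

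## 7. Fewer responses than predictors

When $n\ll p$, the bound is explicit and posterior sampling is unnecessary.

**Theorem 4.** *Suppose that (4) holds, $n/\log p\to\infty$ and $n/p\to0$.*

1. *The Bayes risk in $\mathcal E$ converges to $r(W)$.*
2. *For every $\varepsilon>0$, there is an estimator $\hat f(\hat\zeta^TX)$, with $\hat\zeta\in\mathbb R^{p\times d}$, whose risk at $\zeta$ is at most $r(W)+\varepsilon+o(1)$. It uses the $n$ labeled observations, $p^C$ unlabeled observations and $p^C$ operations. It needs no knowledge of the standardized distribution $\mu$ beyond $K$. It depends on $\varepsilon$, $q$ and the sequence $(\mu,\zeta)$ only through a sufficiently large tuning integer.*

**Proof.** Proposition 2 and Theorem 2 give the lower bound in part 1. Rules based on $V^TX$ give the upper bound.

For part 2, fix a large integer $\rho$. Estimate $\kappa_3,\ldots,\kappa_\rho$ by the usual unbiased $k$-statistics from $p^{\rho+3}$ unlabeled observations. Each entry has variance $O(p^{-\rho-3})$. Thus, with probability tending to one, all Frobenius errors are at most $1/p$. We work on this event.

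Define a seminorm $\hat h$ and a set $\hat B$ as in (2), using these estimates and only the orders $j\le\rho$. Comparing support functions, $\hat B$ lies in the unit ball and is within Hausdorff distance $2^{-\rho}+1/p$ of $B$. Also,
$$E\hat h(G)\le E\|G\|_\mu+E|G|/p\le2\sqrt{\log p}.$$
The set $\hat B$ is a linear image of the set of tuples $(M_3,\ldots,M_\rho)$ whose nuclear norms sum to at most one. The Euclidean projection $\Pi$ on $\rho\hat B$ is therefore a semidefinite program of polynomial size. It can be computed to accuracy $1/p$ in polynomial time.

Put $\sigma=\rho^{-3}(\log p)^{-1/2}$, and fix $v\in\rho\hat B$. The point $x=\Pi(v+\sigma G)$ satisfies
$$|x-v|^2\le\sigma G^T(x-v)\le2\sigma\rho\,\hat h(G).$$
Hence $E|x-v|^2\le4/\rho^2$, and $|x-v|\le3/\rho$ with probability at least $1/2$. The likelihood ratio of $N(v,\sigma^2I_p)$ to $N(0,\sigma^2I_p)$ has second moment $e^{|v|^2/\sigma^2}\le p^{\rho^8}$. The Cauchy–Schwarz inequality now gives
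$$P\{|\Pi(\sigma G)-v|\le3/\rho\}\ge p^{-\rho^8}/4 .$$

Generate $p^{\rho^8+1}$ independent copies of $\Pi(\sigma G)$, and form all $p\times d$ matrices with these columns. With probability tending to one, each column $v$ of $V$ is within
$$\operatorname{dist}(v,\rho B)+\rho2^{-\rho}+3/\rho+o(1)$$
of one of the copies. Since $V$ is structured, this distance can be made arbitrarily small by taking $\rho$ large.

Choose a listed rule whose risk, when applied to $W$, is at most $r(W)+\varepsilon/2$. For large $\rho$ it is among the first $\rho$ rules. By continuity, it has risk at most $r(W)+\varepsilon+o(1)$ with one of our matrices. Select a matrix and one of the first $\rho$ rules using the labeled sample. By (10), this adds $O(\sqrt{(\log p)/n})=o(1)$ to the risk. ∎

**Corollary 3.** *If the limiting law of $\zeta^TX$ has no nonconstant Gaussian convolution factor, then any fixed accuracy above the optimal risk $r(Z)$ is attained in polynomial time, from polynomially many unlabeled observations and $n\gg\log p$ responses.*

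**Proof.** Since $Z=W+N(0,S^2)$ with independent summands, we must have $S=0$. Apply part 2 of Theorem 4, whose proof does not use $n/p\to0$. ∎

**Example 3.** Let $X$ be uniform on a convex body, and let $d=1$. If $\zeta^TX$ is asymptotically uniform, exponential or Laplace, Corollary 3 applies. No sparsity of $\zeta$ and no property of the body beyond convexity is needed.

In general, for $Y\in[0,1]$ and squared loss, the smallest attainable excess risk is
$$r(W)-r(Z)=E\operatorname{Var}\{E(Y\mid Z)\mid W\}.$$
This value is the same throughout the range $\log p\ll n\ll p$.

## 8. Discussions

We have shown that, for a broad class of predictors, high-dimensional dimension reduction separates into two problems. The first is a search among polynomially many candidates, and it accounts for all the non-Gaussian behavior of the index. The second is a Gaussian problem. This separation gives both an efficiency bound and an estimator that attains it.

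The results have several limits. We measure efficiency by the risk for $T(Y\mid X)$, not by a distance between subspaces. The functional must be defined by a bounded loss, so the conditional variance of a bounded response is covered only jointly with its mean. We give no rates for the $o(1)$ terms, and the exponent in Theorem 4 is large. The estimator of Section 6 takes exponential time; when $n$ is proportional to $p$, fast algorithms are believed to be suboptimal for some links even with Gaussian predictors.

Two questions remain open here. One is the efficiency bound when $\mu$ is unknown and no unlabeled sample is available. The other is whether the number $p^C$ in Corollary 1 can be reduced to nearly $p$.
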